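\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{\bf Sharp gradient stability of the Caffarelli-Kohn-Nirenberg inequality up to the Felli-Schneider curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the optimal gradient stability of the Caffarelli-Kohn-Nirenberg inequality
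\[
 \norm{|x|^{-a}\nabla u}_{L^p(\R^n)}\ge S(p,a,b)\norm{|x|^{-b}u}_{L^q(\R^n)},
 \qquad n\ge2,\quad p>1,
\]
in the whole region where its extremal functions are radial.

In the first part, we show that the deficit controls the gradient distance to the extremal functions with the power $\max\{2,p\}$ above the Felli-Schneider curve, and with the power $\max\{4,p\}$ on it. Neither power can be lowered. We also find the exact order of the best stability constant near the curve. It vanishes linearly for $p\le2$, vanishes with the power $2-p/2$ for $2<p<4$, and stays bounded away from zero for $p\ge4$.

In the second part, we prove the geometric estimate behind these results. It is an isoperimetric inequality with two power weights, whose remainder measures the oscillation of the normal and remains effective at the symmetry breaking threshold.
\end{abstract}

\tableofcontents

\section{Introduction}

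\subsection{Overview of this paper}
Zhou and Zou \cite{ZZ} proved gradient stability for the $L^p$ Caffarelli-Kohn-Nirenberg inequality when the weight exponent $a$ is nonnegative. The extremal functions are now known to be radial in a larger region, bounded by the Felli-Schneider curve. We prove stability with the optimal exponent in all of this region, including the curve, and we determine the order of the stability constant.

These results are stated in Subsection \ref{s12}. Their proof avoids a fourth-order expansion of the degenerate $p$-energy around an extremal function. It works with level sets instead, and rests on an improved isoperimetric inequality that does not involve $p$. This inequality is stated in Subsection \ref{s13}.

\subsection{About the Caffarelli-Kohn-Nirenberg inequality}\label{s12}
Let $D_a^p(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm $\norm{u}_{D_a^p}=\norm{|x|^{-a}\nabla u}_{L^p}$. Caffarelli, Kohn and Nirenberg \cite{CKN} proved that
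\begin{equation}\label{ckn}
 \norm{u}_{D_a^p}\ge S(p,a,b)\norm{|x|^{-b}u}_{L^q},\qquad u\in D_a^p(\R^n),
\end{equation}
with a positive best constant $S(p,a,b)$, when $n\ge2$ and
\begin{equation}\label{par}
 a<\frac{n-p}{p},\quad a\le b<a+1,\quad 1<p<N:=\frac{n}{1+a-b},\quad q=\frac{Np}{N-p}.
\end{equation}
Put $p'=p/(p-1)$, $\bar p=\max\{2,p\}$, and
\begin{equation}\label{eta}
 \kappa=\frac{N-p}{n-p-pa},\qquad \eta=1-\frac{N-1}{(n-1)\kappa^2}.
\end{equation}
Among radial functions, the best constant $S^\star(p,a,b)$ is attained on
\[
 \M_{p,a,b}=\Big\{A\big(1+B|x|^{p'/\kappa}\big)^{1-\frac Np}\;\Big|\;A\in\R,\ B>0\Big\}.
\]
When $a=b=0$, translations are to be added to this set. The \emph{Felli-Schneider curve} is $\{\eta=0,\ a<b\}$. It lies in $\{a<0\}$, and $\eta>0$ whenever $a\ge0$ and $(a,b)\ne(0,0)$.

For $\eta<0$ the radial functions are unstable and $S<S^\star$, by Felli and Schneider \cite{FS} for $p=2$ and by Caldiroli and Musina \cite{CM} for general $p$. For $\eta\ge0$, symmetry was proved by Dolbeault, Esteban and Loss \cite{DEL} when $p=2$, and very recently by Fan, Li and Zhang \cite{FLZ} for all $1<p<n$.

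For $u\ne0$ define the deficit and the distance
\[
 \delta(u)=\frac{\norm{u}_{D_a^p}}{S^\star(p,a,b)\norm{|x|^{-b}u}_{L^q}}-1,\qquad
 d(u)=\inf_{v\in\M_{p,a,b}}\frac{\norm{u-v}_{D_a^p}}{\norm{u}_{D_a^p}}\le1 .
\]
Gradient stability is an estimate $\delta\ge c\,d^\alpha$. For the Sobolev inequality it goes back to Bianchi and Egnell \cite{BE} when $p=2$. Figalli and Zhang \cite{FZ} proved that for every $1<p<n$
\begin{equation}\label{fz}
 \delta(u)\ge c(n,p)\,d(u)^{\bar p}\qquad\text{if }a=b=0 .
\end{equation}

For $p=2$ the weighted problem is well understood. Wei and Wu \cite{WW} obtained $\alpha=2$ for $\eta>0$, and Frank and Peteranderl \cite{FP} obtained $\alpha=4$ on the curve. Li and Wei \cite{LW} found the dimensional order of the constants in both cases. For $p\ne2$, Deng and Tian treated radial functions \cite{DT1} and then the case $a=0$ (see the account in \cite{ZZ}). Zhou and Zou \cite{ZZ} obtained $\alpha=\bar p$ for $0<a<b$ and $\alpha=2\bar p$ for $0<a=b$, and Deng and Tian \cite{DT2} lowered the last exponent to $\bar p$. To our knowledge, gradient stability for general functions was not known when $p\neq2$ and $a<0$.

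Our first theorem covers this case. We use the convention $0^0=1$.

\begin{theorem}\label{thm1}
Assume \eqref{par}, $a<b$ and $\eta\ge0$. Then $S=S^\star$, and there is $c>0$, depending only on $n$, $p$ and $b-a$, such that
\begin{equation}\label{main}
 \delta(u)\ge c\,\eta^{2-\frac k2}\,d(u)^{\max\{k,p\}}
\end{equation}
for every $k\in[2,4]$ and every nonzero $u\in D_a^p(\R^n)$. In particular, $\delta\ge c'd^\alpha$ for some $c'>0$, where
\[
 \alpha=\max\{2,p\}\quad\text{if }\eta>0,\qquad \alpha=\max\{4,p\}\quad\text{if }\eta=0 .
\]
In both cases, no smaller exponent $\alpha$ is admissible.
\end{theorem}

\begin{remark}
We do not assume $p<n$, and the symmetry theorems of \cite{DEL,FLZ} are not used. The constant $c$ does not come from a contradiction argument, and it can be computed by following the proof.
\end{remark}

Our second theorem concerns the best stability constant studied in \cite{ZZ},
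\[
 K(p,a,b)=S(p,a,b)\inf_{d(u)>0}\frac{\delta(u)}{d(u)^{\bar p}} .
\]
There $K$ was shown to be upper semicontinuous and, after a normalization, monotone along the lines on which $b-a$ is constant. We determine its order along each such line.

\begin{theorem}\label{thm2}
Assume \eqref{par}, $\eta\ge0$ and $(a,b)\ne(0,0)$. There are $c,C>0$, depending only on $n$, $p$ and $b-a$, such that
\[
 c\,\eta^\vartheta\le\frac{K(p,a,b)}{S(p,a,b)}\le C\,\eta^\vartheta,\qquad
 \vartheta=\begin{cases}
 1&\text{if }p\le2\text{ or }a=b,\\
 2-\frac p2&\text{if }2<p<4\text{ and }a<b,\\
 0&\text{if }p\ge4\text{ and }a<b.
 \end{cases}
\]
\end{theorem}

\begin{remark}
For $p\ge4$, the Felli-Schneider curve thus affects neither the exponent nor the order of the constant. Also, $K(p,a,a)\to0$ as $a\downarrow0$, while $K(p,0,0)>0$ by \eqref{fz}. So the continuity of $K$, asked about in \cite{ZZ}, fails at the origin. For $p=2$ and $a=b$, the order of $K$ is already contained in \cite{LW}.
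\end{remark}

\begin{remark}
Together with \eqref{fz}, the two theorems give optimal stability whenever the extremal functions are radial. We make no claim about stability around the nonradial extremal functions that occur for $\eta<0$.
\end{remark}

\subsection{About the weighted isoperimetric inequality}\label{s13}
Let $N\ge n$ and $\kappa>0$ be real numbers, and define $\eta$ by the second formula in \eqref{eta}. On the cone $X=(0,\infty)\times\Sp^{n-1}$ put
\[
 d\mu=r^{N-1}dr\,d\theta,\qquad Du=(\partial_ru,D_\theta u),\qquad D_\theta u=\kappa r^{-1}\nabla_\theta u,
\]
where $d\theta$ is the uniform probability measure. For a set $E$ of locally finite perimeter, write $-D\one_E\,d\mu=\nu\,dP_E$ with $|\nu|=1$, and $P(E)=P_E(X)$. Let $\omega\in[0,\pi]$ be the angle between the outer normal $\nu$ and the radial direction $e_r$. The ball $B_\varrho=\{r<\varrho\}$ has $\mu(B_\varrho)=\varrho^N/N$ and $P(B_\varrho)=\varrho^{N-1}$.

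After a radial change of variables, $\mu$ and $P$ become a volume and a perimeter in $\R^n$ with two power weights. Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP} conjectured that centered balls are isoperimetric as long as they are stable, which here means $\eta\ge0$. This was proved by McGillivray \cite{McG} for $n=2$ and by Fan, Li and Zhang \cite{FLZ} for $n\ge3$. We add a remainder term.

\begin{theorem}\label{thm3}
Let $N>n\ge2$ and $\eta\ge0$. There is $c=c(n,N)>0$ such that every $E\subset X$ of finite measure and perimeter satisfies
\begin{equation}\label{iso}
 P(E)-\big(N\mu(E)\big)^{\frac{N-1}N}\ge c\int(\eta\,\omega^2+\omega^4)\,dP_E .
\end{equation}
\end{theorem}

\begin{remark}
Remainders involving the normal were introduced by Fusco and Julin \cite{FJ} for the Euclidean perimeter. We absorb the remainder into an anisotropic perimeter and show that balls still minimize. Minimizing a perturbed functional is in the spirit of \cite{CL}.

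The general scheme of cap symmetrization, rigidity of a minimizer and rearrangement is that of \cite{FLZ}. Their rigidity step applies Bochner's formula, with gradient-dependent multipliers, to radial graphs. Ours uses a monotone quantity along the profile curve. It needs no graph property, includes $n=2$, and tolerates the anisotropy.
\end{remark}

\medskip
\noindent\textbf{Organization of this paper.}
Section \ref{s2} derives Theorems \ref{thm1} and \ref{thm2} from Theorem \ref{thm3}. Section \ref{s3} proves Theorem \ref{thm3} and is independent of Section \ref{s2}.

\medskip
\noindent\textbf{Notations.}
We write $m=n-1$ and $M=N-1$. Unless stated otherwise, $c$, $C$ and the constants implied by $\lesssim$ and $\asymp$ depend only on $n,N,p$. They never depend on $\kappa$ or $k$. The norm $\norm{\cdot}_p$ is that of $L^p(X,\mu)$.

\section{Stability of the Caffarelli-Kohn-Nirenberg inequality}\label{s2}

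\subsection{Reduction to the cone and radial functions}
We use the change of variables $|x|=r^\kappa$, $x/|x|=\theta$ of \cite{Hor,DEL}, and keep the same name for the transformed function. Then
\[
 \norm{u}_{D_a^p}^p=|\Sp^m|\,\kappa^{1-p}\norm{Du}_p^p,\qquad
 \norm{|x|^{-b}u}_{L^q}^q=|\Sp^m|\,\kappa\,\norm{u}_q^q .
\]
Since $N>p$, the space $C_c^\infty(X)$ is dense. The set $\M_{p,a,b}$ becomes the set $\M$ of multiples of dilates of
\[
 U(r)=(1+r^{p'})^{1-\frac Np}.
\]
We put
\[
 G=-U'=\beta\,r^{\frac1{p-1}}U^{\frac qp},\quad \beta=\frac{N-p}{p-1},\qquad
 \D(u)=\norm{Du}_p^p-\frac{\norm{G}_p^p}{\norm{U}_q^p}\norm{u}_q^p .
\]
Call $u$ \emph{normalized} if $\norm{u}_q=\norm{U}_q$. In that case $\D(u)=\norm{G}_p^p\big((1+\delta(u))^p-1\big)$.

For $x,y\ge0$ let $\B(x,y)=x^p-y^p-py^{p-1}(x-y)$. Since $\B(x,y)\ge c(x+y)^{p-2}(x-y)^2$, H\"older's inequality gives
\begin{equation}\label{breg}
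 \norm{f_1-f_2}_p^{\bar p}\lesssim\int\B(f_1,f_2)\,d\mu
 \qquad\text{if }f_i\ge0,\ \norm{f_i}_p\lesssim1 .
\end{equation}

The first lemma treats radial functions. Radial stability with this exponent is due to \cite{DT1}. We give an effective proof based on the transport method of \cite{CNV,CFMP}.

\begin{lemma}\label{rad}
Let $w=w(r)\ge0$ be normalized, Lipschitz, nonincreasing and zero for large $r$. Then $\D(w)\ge0$. There is $\D_0\in(0,1]$, depending only on $N$ and $p$, such that if $\D(w)\le\D_0$, then after a norm-preserving dilation of $w$
\[
 \norm{w'+G}_p^{\bar p}\lesssim\D(w).
\]
\end{lemma}

\begin{proof}
Write $g=-w'$, $\D=\D(w)$ and $\{w>0\}=[0,R_0)$. Define $T:(0,R_0)\to(0,\infty)$ by
\[
 \int_0^rw^q\varrho^Md\varrho=\int_0^{T(r)}U^q\varrho^Md\varrho,
\]
and dilate $w$ so that $T(1)=1$. Write $T^{-1}(e^t)=e^{t+\psi(t)}$ and $z=1+\psi'$. Then $\psi(0)=0$, the function $z$ is continuous and positive, and at $r=e^{t+\psi(t)}$ we have
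\begin{equation}\label{ma}
 w(r)^qe^{N\psi}z=U(e^t)^q,\qquad T/r=e^{-\psi},\qquad T'=e^{-\psi}/z,\qquad dr/r=z\,dt.
\end{equation}

Let $\tilde g=\beta\,T^{1/(p-1)}w^{q/p}$ on $(0,R_0)$, and $\tilde g=0$ beyond. Then
\[
 \tilde g^pr^Mdr=\Theta(t)\,dt,\qquad\text{where }\Theta(t):=G(e^t)^pe^{Nt}.
\]
In particular $\norm{\tilde g}_p=\norm{G}_p$. The function $\log\Theta$ is Lipschitz, $\Theta\asymp e^{(N+p')t}$ for $t\le0$, and $\Theta\asymp e^{-\beta t}$ for $t\ge0$.

Put $q_1=qM/N=1+q/p'$. Tonelli's theorem and \eqref{ma} give
\[
 \int\tilde g^{p-1}g\,d\mu=\frac{\beta^{p-1}}{q_1}\int_0^{R_0}w^{q_1}(r^MT)'\,dr
 =\frac{\beta^{p-1}}{q_1}\int_\R\big(z^{-\frac MN}+Mz^{\frac1N}\big)U(e^t)^{q_1}e^{Nt}dt .
\]
The same computation for $U$ shows that the last expression, with $z\equiv1$, equals $\norm{G}_p^p$. Hence
\[
 \D=\int\B(g,\tilde g)\,d\mu+\frac{p\beta^{p-1}}{q_1}\int_\R\big(z^{-\frac MN}+Mz^{\frac1N}-N\big)U(e^t)^{q_1}e^{Nt}dt .
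\]
The bracket is at least $c\min\{1,|z-1|\}^2$, and $U(e^t)^{q_1}e^{Nt}\ge\beta^{-p}\Theta(t)$. So $\D\ge0$, and if $\D\le1$ then
\begin{equation}\label{r1}
 \norm{g-\tilde g}_p^{\bar p}+\int_\R\Theta\min\{1,|\psi'|\}^2dt\lesssim\D .
\end{equation}

By \eqref{ma} and the monotonicity of $w$, the function $ze^{N\psi}U(e^t)^{-q}$ is nondecreasing. Suppose $z$ passes from $4$ to $2$ on $[t',t'']$ while staying in $[2,4]$. Since $\psi'\le3$ there and $\log U(e^t)^{-q}$ is $Np'$-Lipschitz, we get $2\le e^{(3N+Np')(t''-t')}$. Thus $z(t)\ge4$ forces $z\ge2$ on $[t,t+c]$, and \eqref{r1} yields
\begin{equation}\label{r2}
 z(t)\ge4\quad\Longrightarrow\quad\Theta(t)\lesssim\D .
\end{equation}

For small $\D_0$ it follows that $z(0)<4$. Let $I=(t_-,t_+)\ni0$ be the maximal interval on which $z<4$ and $|\psi|<1$. By \eqref{r1}, $\int_I\Theta\psi'^2\lesssim\D$. For $0<t<t_+$, integration of $(e^{-\beta t}\psi^2)'$ and Young's inequality give
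\[
 e^{-\beta t}\psi(t)^2+\frac\beta2\int_0^te^{-\beta s}\psi^2ds\le\frac2\beta\int_0^te^{-\beta s}\psi'^2ds .
\]
The same argument applies for $t<0$. Therefore $\sup_I\Theta\psi^2+\int_I\Theta\psi^2\lesssim\D$. Together with \eqref{r2}, this gives $\Theta(t_\pm)\lesssim\D$, where $\Theta(\pm\infty)=0$.

Let $I'$ be the image of $I$ under $t\mapsto e^{t+\psi(t)}$. Then
\[
 \int_{I'}|\tilde g-G|^pr^Mdr=\int_I\big|\Theta(t)^{\frac1p}-z^{\frac1p}\Theta(t+\psi)^{\frac1p}\big|^pdt
 \lesssim\int_I\Theta\,(|\psi'|+|\psi|)^pdt\lesssim\D^{p/\bar p}.
\]
Since $|\psi|<1$ on $I$, the integrals of $\tilde g^pr^M$ and $G^pr^M$ outside $I'$ are at most $C(\Theta(t_-)+\Theta(t_+))\lesssim\D$. Combining these bounds with \eqref{r1} proves the lemma.
\end{proof}

\subsection{From level sets to the gradient distance}
In this subsection $N>n$ and $\eta\ge0$, so that $\kappa\ge1$. For $k>1$ and a set $E$ with $\mu(E)=\mu(B_\varrho)$, define
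\[
 A_k(E)=\varrho^{-N}\int_{E\triangle B_\varrho}\min\{1,|\log(r/\varrho)|\}^{k-1}d\mu,\qquad
 O_k(E)=\varrho^{-M}\int\omega^k\,dP_E .
\]
Note that $A_k\le2/N\le1$. The next lemma is an inequality of Poincar\'e type. For $k=2$ its proof is the divergence argument of \cite{FJ}.

\begin{lemma}\label{poin}
If $E\Subset X$ is open with smooth boundary and $2\le k\le4$, then $A_k(E)\lesssim O_k(E)$.
\end{lemma}

\begin{proof}
We may assume that $\varrho=1$ and that $O_k$ is small. Let $t=\log r$, and let $v(t)\in[0,1]$ be the measure of the slice $\{\theta:(e^t,\theta)\in E\}$. For Lipschitz $\zeta$, the divergence theorem gives
\begin{equation}\label{div}
 \int\zeta(t)\cos\omega\,dP_E=\int_\R v\,(e^{Mt}\zeta)'\,dt .
\end{equation}
Taking $\zeta=1$ and using $\mu(E)=\mu(B_1)$, we obtain
\[
 \int(1-\cos\omega)\,dP_E=P(E)-1+M\int_\R|v-\one_{t<0}|\,|e^{Mt}-e^{Nt}|\,dt .
\]
By Theorem \ref{thm3}, $P(E)\ge1$. Also $O_2\le O_k^{2/k}P(E)^{1-2/k}$. Hence $P(E)\lesssim1$ and
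\begin{equation}\label{a2}
 A_2\lesssim O_k^{2/k}.
\end{equation}

Let $\hat v(t)=\operatorname{ess\,sup}_{t'>t}v(t')$ and $t_1=\sup\{t:\hat v(t)>1/2\}$. This number is finite, because $A_2$ is small and $E$ is bounded. Almost everywhere,
\[
 |v-\one_{t<t_1}|\le\min\{v,1-v\}+2(\hat v-v).
\]
By \eqref{div}, the measure $e^{Mt}dv$ is the image of $-\cos\omega\,dP_E$ under $t$. Since $\hat v(t)-v(t)\le(dv)_+((t,\infty))$ a.e., it follows that
\[
 \int_\R(\hat v-v)e^{Mt}dt\le\frac1M\int(\cos\omega)_-\,dP_E\lesssim O_k .
\]

Set $\chi=\min\{1,|t-t_1|\}$ and $Y=\int_\R\chi^{k-1}|v-\one_{t<t_1}|e^{Mt}dt$. The perimeter of a slice in $\Sp^m$ is at least $c\min\{v,1-v\}$, and $\kappa\ge1$. So the coarea formula gives
\[
 Y\lesssim\int\chi^{k-1}\sin\omega\,dP_E+O_k .
\]
Treating $\omega\le\pi/3$ and $\omega>\pi/3$ separately, we have for every $\eps>0$
\[
 \chi^{k-1}\sin\omega\le\eps\chi^k\cos\omega+C_\eps\omega^k,\qquad
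 \chi^k\le2\chi^k\cos\omega+C\omega^k .
\]
Moreover, \eqref{div} and $\chi(t_1)=0$ give
\[
 \int\chi^k\cos\omega\,dP_E=\int_\R(v-\one_{t<t_1})(e^{Mt}\chi^k)'dt\le(k+M)Y .
\]
Choosing $\eps$ small, we conclude that
\begin{equation}\label{Y}
 Y+\int\chi^kdP_E\lesssim O_k .
\end{equation}

Let $l=\min\{1,|t_1|\}$. At points $t$ between $0$ and $t_1$ with $l/3<|t|<2l/3$, we have $\chi\ge l/3$ and $|v-\one_{t<0}|+|v-\one_{t<t_1}|=1$. Hence $l\lesssim A_2/l+Y/l^{k-1}$ if $l>0$. By \eqref{a2} and \eqref{Y}, $|t_1|\le1$ and $|t_1|^k\lesssim O_k$.

Let $E'=E\cap\{t>t_1+1\}$. By the divergence theorem, the area of the cut is at most $P_E(\{t>t_1+1\})$. So $P(E')\lesssim O_k$ by \eqref{Y}, and $\mu(E')\lesssim O_k^{N/M}\le O_k$ by Theorem \ref{thm3}.

Finally, for $|t|>2|t_1|$ we have $\one_{t<0}=\one_{t<t_1}$ and $\min\{1,|t|\}\le2\chi$. Therefore
\[
 A_k\lesssim|t_1|^k+Y+\mu(E')\lesssim O_k .\qedhere
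\]
\end{proof}

\begin{proof}[Proof of \eqref{main} and of $S=S^\star$]
Put $\alpha=\max\{k,p\}$ and $\eta_k=\eta^{2-k/2}\le1$. We first take a normalized function $u=f_+$, where $f$ is smooth, $\{f\ge0\}$ is compact in $X$, and $f$ has finitely many critical points in this set.

\medskip
\emph{Step 1: Rearrangement.}
Let $w(r)$ be the nonincreasing rearrangement of $u$ with respect to $\mu$, and write $\{w>0\}=[0,R_0)$ and $g=-w'$. The function $w$ is continuous and strictly decreasing on $[0,R_0]$. Define
\[
 R=w^{-1}(u)\ \text{ on }\{u>0\},\qquad R=\big(N\mu(\{u>0\}\cup B_r)\big)^{1/N}\ \text{ on }\{u=0\}.
\]
The sets $E_\varrho=\{R<\varrho\}$ satisfy $\mu(E_\varrho)=\mu(B_\varrho)$ for all $\varrho>0$. Thus $R$ and $r$ have the same distribution under $\mu$.

For all but finitely many $\varrho<R_0$, the set $E_\varrho=\{u>w(\varrho)\}$ is smooth and
\[
 g(\varrho)=\varrho^M\Big(\int|Du|^{-1}dP_{E_\varrho}\Big)^{-1}\le\max|Du|,
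\]
because $P(E_\varrho)\ge\varrho^M$. Hence $w$ is Lipschitz.

\medskip
\emph{Step 2: Splitting the deficit.}
The coarea formula gives $\int g(R)^{p-1}|Du|\,d\mu=\int_0^{R_0}g^pP(E_\varrho)\,d\varrho$. Therefore
\begin{equation}\label{split}
 \D(u)=\int\B\big(|Du|,g(R)\big)d\mu+p\int_0^{R_0}g^p\big(P(E_\varrho)-\varrho^M\big)d\varrho+\D(w).
\end{equation}
All three terms are nonnegative, so $\D(u)\ge0$.

Assume now that $\D(u)<\D_0$, and dilate $u$ as in Lemma \ref{rad}. Let $\omega$ denote the angle between $-Du$ and $e_r$, and put
\[
 J=\int g(R)^{p-1}|Du|\,\omega^kd\mu=\int_0^{R_0}g^p\,O_k(E_\varrho)\,\varrho^Md\varrho .
\]
Since $\eta\omega^2+\omega^4\ge\eta_k\omega^k$, we deduce from \eqref{split}, \eqref{breg}, Lemma \ref{rad} and Theorem \ref{thm3} that
\begin{equation}\label{three}
 \norm{|Du|-g(R)}_p^{\bar p}+\norm{g-G}_p^{\bar p}+\eta_kJ\lesssim\D(u).
\end{equation}

\medskip
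\emph{Step 3: The gradient distance.}
For unit vectors $\nu,\nu'$ and $x,y\ge0$, we have $|x\nu-y\nu'|\le|x-y|+\min\{x,y\}|\nu-\nu'|$. Since $DU=-G(r)e_r$, it follows that
\begin{equation}\label{four}
\begin{aligned}
 \norm{Du-DU}_p\le{}&\norm{|Du|-g(R)}_p+\norm{\min\{|Du|,g(R)\}\,\omega}_p\\
 &+\norm{g-G}_p+\norm{G(R)-G(r)}_p .
\end{aligned}
\end{equation}
We have $\min\{|Du|,g(R)\}^p\le g(R)^{p-1}|Du|$, and $\omega\le\pi$. So by H\"older's inequality the second term is at most $CJ^{1/\alpha}$.

For the last term, recall that $t\mapsto\log G(e^t)$ is Lipschitz. This gives
\[
 |G(R)-G(r)|^p\lesssim\bigg|\int_r^RG(\varrho)^p\min\{1,|\log(r/\varrho)|\}^{p-1}\frac{d\varrho}\varrho\bigg| .
\]
Indeed, if $|\log(R/r)|\le2$, the right side is comparable to $G(r)^p|\log(R/r)|^p$. Otherwise, the two end intervals of logarithmic length one contribute at least $c(G(r)^p+G(R)^p)$.

A point lies in $E_\varrho\triangle B_\varrho$ exactly when $\varrho$ lies between its values of $r$ and $R$, up to endpoints. By Fubini's theorem and $A_p\le1$,
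\[
 \norm{G(R)-G(r)}_p^p\lesssim\int_0^\infty G^pA_p(E_\varrho)\varrho^Md\varrho
 \lesssim\norm{g-G}_p^p+\int_0^{R_0}g^pA_p(E_\varrho)\varrho^Md\varrho .
\]
We have $A_p\lesssim A_k^{p/\alpha}$. This is clear for $p\ge k$. For $p<k$ it follows from $A_p\lesssim\eps^p+\eps^{p-k}A_k$, valid for $0<\eps\le1$, with $\eps=A_k^{1/k}$. By Lemma \ref{poin} and H\"older's inequality, the last integral is therefore at most $CJ^{p/\alpha}$.

Since $\alpha\ge\bar p$ and $\D(u)\le1$, \eqref{three} and \eqref{four} give
\begin{equation}\label{pos}
 \eta_k\inf_{v\in\M}\norm{Du-Dv}_p^\alpha\lesssim\D(u).
\end{equation}

\medskip
\emph{Step 4: General functions.}
If $\varphi\in C_c^\infty(X)$, then $\varphi_+$ is a limit of functions $f_+$ as above: take a small Morse perturbation of $\varphi-\eps$. By density, $\D\ge0$ for all $u\ge0$, and \eqref{pos} holds for every normalized $u\ge0$ with $\D(u)<\D_0$.

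Let $u$ be normalized and of arbitrary sign. Replacing $u$ by $-u$ if necessary, assume that $x:=\norm{u_-}_q^q/\norm{U}_q^q\le1/2$. Then
\[
 \D(u)=\D(u_+)+\D(u_-)+\norm{G}_p^p\big(x^{\frac pq}+(1-x)^{\frac pq}-1\big),
\]
and the bracket is at least $c\,x^{p/q}$. Thus $\D(u)\ge0$, which proves $S=S^\star$. We also get $\D(u_+)\le\D(u)$ and $\norm{Du_-}_p^p\lesssim\D(u)$.

If $\D(u)<\D_0/2$, we apply \eqref{pos} to $(1-x)^{-1/q}u_+$ and obtain $\eta_kd(u)^\alpha\lesssim\D(u)\lesssim\delta(u)$. Otherwise $\delta(u)\ge c$, and \eqref{main} holds because $d(u)\le1$.
\end{proof}

\subsection{Optimality and the stability constant}
The elements of $\M$ are radial, so
\begin{equation}\label{ang}
 d(u)\ge\norm{D_\theta u}_p/\norm{Du}_p .
\end{equation}
We also note that $N+p'>p+p'\ge4$. The behavior of $\Theta$ at $\pm\infty$ therefore gives
\begin{equation}\label{int}
 \int G^pr^{-j}d\mu<\infty\qquad\text{for }0\le j\le\max\{4,p\}.
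\end{equation}

\begin{lemma}\label{test}
Let $\eta\ge0$, $Z=G(r)\theta_1$ and $u_\eps=U+\eps Z$. For $0<\eps\le\eps_0$ we have
\[
 \delta(u_\eps)\le C(\eta\eps^2+\eps^4),\qquad d(u_\eps)\ge c\,\eps .
\]
Here $\eps_0,c,C$ may also depend on $\kappa$, but they are uniform for $0\le\eta\le1/2$.
\end{lemma}

\begin{proof}
The bound for $d$ follows from \eqref{ang}. We have $|Z|\le CU$ and $|DZ|\le CG/r$, so $Z$ belongs to the energy space by \eqref{int} and a cutoff argument. Both norms of $u_\eps$ are even in $\eps$.

For vectors $\xi\ne0$ and $\zeta$, put $x=|\zeta|/|\xi|$. Then
\[
 \frac{|\xi+\zeta|^p+|\xi-\zeta|^p}2\le|\xi|^p+\frac p2|\xi|^{p-2}\Big(|\zeta|^2+(p-2)\frac{(\xi\cdot\zeta)^2}{|\xi|^2}\Big)+C|\xi|^p\big(x^4+x^{\max\{4,p\}}\big).
\]
This is Taylor's formula for $x\le1/2$, and it is trivial otherwise. Apply it with $\xi=DU$ and $\zeta=\eps DZ$, use \eqref{int}, and expand $\norm{u_\eps}_q$. With $\Lambda_0=\norm{G}_p^p/\norm{U}_q^q$, we get
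\[
 \D(u_\eps)\le\frac{p\eps^2}{2n}\int\Big((p-1)G^{p-2}G'^2+\frac{m\kappa^2G^p}{r^2}-(q-1)\Lambda_0U^{q-2}G^2\Big)d\mu+C\eps^4 .
\]
The function $U$ satisfies $(G^{p-1})'+MG^{p-1}/r=\Lambda_0U^{q-1}$. Differentiating this equation and testing it with $G$ gives
\[
 \int\Big((p-1)G^{p-2}G'^2+\frac{MG^p}{r^2}\Big)d\mu=(q-1)\Lambda_0\int U^{q-2}G^2d\mu .
\]
The coefficient of $\eps^2$ is thus a fixed multiple of $m\kappa^2-M=m\kappa^2\eta$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Suppose that $\delta\ge c'd^\alpha$. Lemma \ref{test} gives $\alpha\ge2$, and $\alpha\ge4$ if $\eta=0$.

Fix a nonradial $0\le\varphi\in C_c^\infty(X)$. Let $u=U+\eps\varphi_j$, where $\varphi_j(r,\theta)=j^{(N-p)/p}\varphi(jr,\theta)$. Then $\norm{u}_q\ge\norm{U}_q$, and $\norm{Du}_p^p\to\norm{G}_p^p+\eps^p\norm{D\varphi}_p^p$ as $j\to\infty$. For large $j$ we get $\delta(u)\le C\eps^p$, while $d(u)\ge c\eps$ by \eqref{ang}. Hence $\alpha\ge p$.
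\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For a fixed radial function $u\notin\M$ on $X$, the numbers $\delta(u)$ and $d(u)$ do not depend on $\kappa$. So $K\lesssim S$, and the upper bound needs proof only when $\eta\le1/2$ and $\vartheta>0$.

\medskip
\emph{Case 1: $a<b$.}
The lower bound is \eqref{main} with $k=\min\{4,\bar p\}$. The upper bound follows from Lemma \ref{test} with $\eps=\eps_0\sqrt\eta$, or with $\eps\to0$ if $\eta=0$.

\medskip
\emph{Case 2: $a=b>0$.}
Now $N=n$ and $\eta=1-\kappa^{-2}$. We regard $(r,\theta)$ as polar coordinates in $\R^n$, so that $|\nabla u|^2=|Du|^2-\eta|D_\theta u|^2$. The function $V=U(\cdot-e_1)$ has $\delta(V)\le\kappa-1\lesssim\eta$ for $\eta\le1/2$. It also has $d(V)\ge c$ by \eqref{ang}. This proves the upper bound.

For the lower bound we use a centering argument, as \cite{LW} does for $p=2$. We may assume that $u$ is normalized and that $\D(u)$ is small. We have
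\[
 |Du|^p-|\nabla u|^p\ge\tfrac12\eta|Du|^{p-2}|D_\theta u|^2 .
\]
By \eqref{fz} and H\"older's inequality, after a dilation there is $V=AU(\cdot-y)$ with $|A|\asymp1$ and
\[
 \norm{\nabla(u-V)}_p^{\bar p}+\eta\norm{D_\theta u}_p^{\bar p}\lesssim\D(u).
\]
Let $x^\perp$ be the component of $x$ orthogonal to $y$. Then
\[
 r^{-1}|\nabla_\theta V|=|A|\,G(|x-y|)\frac{|y|\,|x^\perp|}{|x-y|\,|x|}.
\]
Integrating over $\{1<|x-y|<2,\ |x^\perp|>1/2\}$ gives $\norm{r^{-1}\nabla_\theta V}_p\gtrsim\min\{1,|y|\}$. On the other hand $\nabla^2U\in L^p$ by \eqref{int}, so
\[
 \norm{\nabla(V-AU)}_p\lesssim\min\{1,|y|\}\lesssim\norm{D_\theta u}_p+\norm{\nabla(u-V)}_p .
\]
Since $\norm{D(u-AU)}_p\le\norm{\nabla(u-AU)}_p+\norm{D_\theta u}_p$, we obtain $\eta\,d(u)^{\bar p}\lesssim\D(u)\lesssim\delta(u)$.
\end{proof}

\section{The improved isoperimetric inequality}\label{s3}
In this section, $c$ and $C$ depend only on $n$ and $N$. We write $\sigma=N-n=M-m>0$.

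\subsection{An anisotropic perimeter}
Define
\[
 \lambda=\frac{\sigma^2}{16(m+2)^2M^3}<\frac1{144M},\qquad
 \tau(\omega)=1-\lambda\int_0^\omega\sin^3x\,(\cos x)_+^3\,dx\quad(0\le\omega\le\pi),
\]
and $P_\tau(E)=\int\tau(\omega)\,dP_E$. On $[\pi/2,\pi]$ the function $\tau$ equals a constant $\tau_1\in[1-\lambda,1]$. Put
\[
 \rho=\tau+\tau'',\qquad\xi_1=\tau\cos\omega-\tau'\sin\omega,\qquad\xi_2=\tau\sin\omega+\tau'\cos\omega .
\]
Direct computation gives
\begin{equation}\label{xi}
 \xi_1'=-\rho\sin\omega,\qquad\xi_2'=\rho\cos\omega,\qquad\xi_2\cos\omega-\xi_1\sin\omega=\tau',
\end{equation}
\begin{equation}\label{tb}
 \tfrac12\le\rho\le2,\qquad\tfrac12\sin\omega\le\xi_2\le\sin\omega,\qquad\cos\omega\le\tau\le1-c\,\omega^4 .
\end{equation}

The one-homogeneous integrand $\Phi(\nu)=|\nu|\tau(\omega)$ is $C^3$ away from $0$. On the unit sphere, the tangential eigenvalues of its Hessian are $\rho$ and $\xi_2/\sin\omega$. So $\Phi$ is convex and uniformly elliptic. In particular $P_\tau$ is lower semicontinuous, and
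\[
 P_\tau(E\cup E')+P_\tau(E\cap E')\le P_\tau(E)+P_\tau(E').
\]

\begin{proposition}\label{prop}
If $m\kappa^2=M$, then $P_\tau(E)\ge(N\mu(E))^{M/N}$ for every $E\subset X$ of finite measure and perimeter.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Proposition \ref{prop} with $\kappa$ replaced by $\kappa\sqrt{1-\eta}=\sqrt{M/m}$. This replaces $\nu=(\nu_r,\nu_\theta)$ by $\nu^0=(\nu_r,\sqrt{1-\eta}\,\nu_\theta)$. If $\omega_0$ is the angle between $\nu^0$ and $e_r$, we get
\[
 P(E)-(N\mu(E))^{\frac MN}\ge\int\big(1-|\nu^0|\tau(\omega_0)\big)dP_E
 \ge\int\Big(\frac\eta2\sin^2\omega+c\,|\nu^0|\,\omega_0^4\Big)dP_E .
\]
If $\eta\le1/2$ or $\omega\ge3\pi/4$, then $|\nu^0|\ge1/2$ and $\omega_0\ge\omega/2$. If $\omega<3\pi/4$, then $\sin\omega\ge c\,\omega$. In every case, the last integrand is at least $c(\eta\omega^2+\omega^4)$.
\end{proof}

\subsection{A monotone quantity}
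From now on $m\kappa^2=M$. Let $\phi\in(0,\pi)$ be the angle between $\theta$ and a fixed pole, and let $t=\log r$. An axially symmetric set is described by its profile in the strip with coordinates $(t,y)$, where $y=\phi/\kappa$. Up to a common factor, $P_\tau$ and $\mu$ are given by
\begin{equation}\label{plane}
 \int e^{Mt}\sin^{m-1}\!\phi\;\Phi(\nu)\,ds\qquad\text{and}\qquad\iint e^{Nt}\sin^{m-1}\!\phi\;dt\,dy .
\end{equation}
Here $s$ is Euclidean arc length in $(t,y)$, and a dot will denote $d/ds$.

Suppose that the outer normal of the profile is $\nu=(\cos\omega,\sin\omega)$ with $\omega\in[0,\pi]$. Then $\nabla\Phi(\nu)=(\xi_1,\xi_2)$. Computing the first variation of \eqref{plane}, we see that a boundary arc is stationary for $P_\tau-H\mu$ exactly when
\begin{equation}\label{ode}
 \dot t=-\sin\omega,\qquad\dot\phi=\kappa\cos\omega,\qquad
 \rho\,\dot\omega+M\xi_1+(m-1)\kappa\,\xi_2\cot\phi=He^t .
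\end{equation}
Introduce
\[
 L=\kappa\,\xi_2\cot\phi,\qquad Q=\rho\,\dot\omega-L,\qquad W=e^{(M-1)t}\sin^m\phi .
\]
For the Euclidean perimeter, $WQ$ is the classical first integral of the Delaunay surfaces. In our setting, a correction of it is monotone.

\begin{lemma}\label{mono}
There is a Lipschitz function $F:[0,\pi]\to[0,\infty)$ with $F(0)=0$ and the following property. Let $H>0$, and let $(t,\phi,\omega)$ solve \eqref{ode} with $\phi\in(0,\pi)$ and $\omega\in[0,\pi]$. Then $\mathcal R=W(Q-F(\omega))$ satisfies
\[
 \dot{\mathcal R}+\Xi\,\mathcal R=W\,\Gamma\quad\text{a.e.},
\]
where $|\Xi|\le C\sin\omega$, $\Gamma\ge0$, and $\Gamma>0$ wherever $0<\omega<\pi$.
\end{lemma}

\begin{proof}
With $h=He^t>0$, the last equation in \eqref{ode} reads
\begin{equation}\label{h}
 h=Q+mL+M\xi_1 .
\end{equation}
By \eqref{xi} and \eqref{ode},
\begin{gather*}
 \dot h=-h\sin\omega,\qquad\dot\xi_1=-(Q+L)\sin\omega,\qquad
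 \dot L=\kappa\,Q\cot\phi\cos\omega-\kappa^2\xi_2\cos\omega,\\
 \dot W/W=m\kappa\cot\phi\cos\omega-(M-1)\sin\omega .
\end{gather*}
Differentiating \eqref{h}, and using $m\kappa^2=M$ and \eqref{xi}, we find
\[
 \frac d{ds}(WQ)=W\big(\sigma L\sin\omega+M\tau'\big).
\]
For a Lipschitz function $F$, set
\[
 f=F'/\rho,\qquad\mathcal E=\sigma\sin\omega-f-mF\cos\omega/\xi_2 .
\]
Since $\rho\dot\omega=Q+L$, we obtain
\begin{equation}\label{key}
 \dot{\mathcal R}/W=-f\,(Q-F)+\mathcal EL+F\big((M-1)\sin\omega-f\big)+M\tau' .
\end{equation}
We choose
\[
 F(\omega)=\frac{\sigma}{\xi_2(\omega)^m}\int_0^\omega\xi_2(x)^m\rho(x)\sin x\,dx\ \ \text{on }(0,\tfrac\pi2],\qquad
 F(\omega)=F_0\sin^2\omega\ \ \text{on }[\tfrac\pi2,\pi],
\]
where $F_0=F(\pi/2)$. At $\omega=0,\pi$ we understand $F/\xi_2=0$. The corner of $F$ at $\pi/2$ is harmless, because $\dot\omega=0$ a.e.\ on $\{\omega=\pi/2\}$.

\medskip
\emph{Case 1: $0\le\omega<\pi/2$.}
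The definition of $F$ gives $\mathcal E=0$. On this interval $\xi_2$ is increasing and $\rho\sin\omega\ge\xi_2\xi_2'$. Hence
\begin{equation}\label{Fb}
 \frac{\sigma\,\xi_2^2}{m+2}\le F\le\sigma\int_0^\omega\rho\sin x\,dx=\sigma(1-\xi_1).
\end{equation}
So $F\le C\omega^2$ and $|f|\le C\sin\omega$. We take $\Xi=f$. By \eqref{key}, \eqref{Fb} and \eqref{tb},
\[
 \Gamma=F\Big((m-1)\sin\omega+\frac{mF\cos\omega}{\xi_2}\Big)+M\tau'
 \ge\Big(\frac{m\sigma^2}{8(m+2)^2}-M\lambda\Big)\sin^3\omega\cos\omega .
\]
The coefficient on the right is positive by the choice of $\lambda$.

\medskip
\emph{Case 2: $\pi/2\le\omega\le\pi$.}
Here $\tau'=0$, $\rho=\tau_1$ and $(\xi_1,\xi_2)=\tau_1(\cos\omega,\sin\omega)$. With $j=F_0\tau_1^{-1}\sin\omega\,|\cos\omega|$ we have
\[
 f=-2j,\qquad\mathcal E=\sigma\sin\omega+(m+2)j .
\]
By \eqref{h}, $mL=h-(Q-F)-F+M\tau_1|\cos\omega|$. Inserting this in \eqref{key} gives the required equation with $\Xi=f+\mathcal E/m$ and
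\[
 \Gamma=F\Big(\big(M-1-\tfrac\sigma m\big)\sin\omega+\big(1-\tfrac2m\big)j\Big)+\frac{\mathcal E}m\big(h+M\tau_1|\cos\omega|\big).
\]
Note that $M-1-\sigma/m\ge0$. If $m\ge2$, then clearly $\Gamma\ge\mathcal Eh/m$. If $m=1$, then
\[
 \Gamma\ge\mathcal Eh+\big(\sigma M\tau_1-F_0^2/\tau_1\big)\sin\omega\,|\cos\omega| .
\]
Since $\xi_1(\pi/2)=0$, \eqref{Fb} gives $F_0\le\sigma$. Also $\sigma=M-1\le M\tau_1^2$, because $2\lambda\le1/M$. So $\Gamma\ge\mathcal Eh/m$ in this case too. As $\mathcal E\ge\sigma\sin\omega$ and $h>0$, the lemma follows.
\end{proof}

\subsection{Rigidity of minimizers}
We use the classical regularity theorem for almost minimizers in the plane; see \cite{ASS,Bom,DPM}. Consider a positive integrand that is smooth in the position, and one-homogeneous, $C^3$ and uniformly elliptic in the normal. Suppose that a planar set locally minimizes the associated perimeter up to an error $\Lambda|E\triangle E'|$, where $E'$ is the competitor. Then, after a change on a null set, it is open and its boundary is a one-dimensional $C^1$ submanifold.

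\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: A problem with two obstacles.}
Fix $t_-<t_+$ and write $B^\pm=\{t<t_\pm\}$. By \eqref{tb} and the divergence theorem,
\[
 P_\tau(E)\ge\int\cos\omega\,dP_E=M\int_Er^{-1}d\mu,
\]
with equality for balls. Together with submodularity, this gives
\begin{equation}\label{trunc}
 P_\tau\big((E\cap B^+)\cup B^-\big)\le P_\tau(E)+M\int_{B^-\setminus E}r^{-1}d\mu .
\end{equation}
The last term tends to zero as $t_-\to-\infty$. So it suffices to show that
\[
 \mathcal J(E)=P_\tau(E)-(N\mu(E))^{M/N}
\]
is nonnegative on the class $B^-\subset E\subset B^+$. By $BV$ compactness and lower semicontinuity, the minimizers of $\mathcal J$ in this class form a nonempty compact set in $L^1(\mu)$. Among them, choose $E$ maximizing $\int_E\cos\phi\,d\mu$.

\medskip
\emph{Step 2: Symmetry and regularity.}
Take a hemisphere whose interior contains the pole, and polarize with respect to it \cite{BS}. For a Sobolev function $u$, polarization only permutes the values of $(\partial_ru,|D_\theta u|)$ between reflected points, so it preserves $\int\Phi(-Du)\,d\mu$. By approximation and lower semicontinuity, it does not increase $P_\tau$. It preserves the measure and the constraints, and it strictly increases $\int_E\cos\phi\,d\mu$ unless it leaves $E$ unchanged.

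Hence $E$ is invariant under all these polarizations. Any two points with the same $r$ and different $\phi$ are exchanged by one of the reflections. It follows that $\one_E$ agrees a.e.\ with a function of $(t,\phi)$ that is nonincreasing in $\phi$.

Let $E'\triangle E\Subset X$. Comparing $E$ with $(E'\cap B^+)\cup B^-$ and using \eqref{trunc}, we get
\[
 P_\tau(E)\le P_\tau(E')+\Lambda\int_{E\triangle E'}(1+r^{-1})\,d\mu
\]
for some $\Lambda=\Lambda(n,N,t_-)$. By \eqref{plane} and the regularity theorem, the boundary of the profile is a relatively closed $C^1$ curve in the open strip $\{0<\phi<\pi\}$. It is contained in $\{t_-\le t\le t_+\}$. Its normal is $(\cos\omega,\sin\omega)$ with $\omega\in[0,\pi]$, by the monotonicity in $\phi$. At points with $t=t_\pm$ we have $\omega=0$.

In $\{t_-<t<t_+\}$ the constraints are inactive. There the curve solves \eqref{ode} weakly, and hence classically, with $H=M(N\mu(E))^{-1/N}>0$.

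When $m=1$, the regularity theorem also applies on the surface $X$ itself. By the reflection symmetry of $E$, the normal at a boundary point on the axis $\{\sin\phi=0\}$ is then $\pm e_r$.

\medskip
\emph{Step 3: Every free arc lies on a sphere.}
Consider a component of the boundary curve in $\{t_-<t<t_+,\ 0<\phi<\pi\}$, oriented as in \eqref{ode}. Since $t$ is monotone along it, it is not a loop. At each of its two ends, one of the following holds.

\smallskip
$(i)$ $\sin\phi\to0$. By \eqref{h},
\[
 |\mathcal R|\le C'\big(\sin^m\phi+\sin^{m-1}\!\phi\,\sin\omega\big),
\]
with $C'$ depending on $H$ and $t_\pm$. Hence $\mathcal R\to0$. For $m=1$ we use here that $\sin\omega\to0$ at the axis.

\smallskip
$(ii)$ The arc tends to a point of the open strip with $t=t_\pm$. At that point $\omega=L=F=0$, and $\dot\omega$ has a one-sided limit by \eqref{ode}. Since $\omega\ge0$, the limit $W\rho\,\dot\omega$ of $\mathcal R$ is nonnegative at an initial end and nonpositive at a terminal end.

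\smallskip
In either case, $\mathcal R$ has a nonnegative initial limit and a nonpositive terminal limit. Moreover,
\[
 \int|\Xi|\,ds\le C\int\sin\omega\,ds\le C(t_+-t_-).
\]
So the integrating factor $\exp(\int^s\Xi)$ is bounded above and below. By Lemma \ref{mono}, $\mathcal R\exp(\int^s\Xi)$ is nondecreasing, and it is constant only if $\sin\omega\equiv0$. The signs of the two limits force it to be constant. Thus $\sin\omega\equiv0$ on the arc.

We have shown that $\sin\omega=0$ on the whole boundary curve. Hence $E$ is radial, and it is a finite union of $B^-$ and spherical shells. If $r_*$ is its outer radius, then
\[
 P_\tau(E)\ge r_*^M\ge(N\mu(E))^{M/N}.
\]
Therefore $\min\mathcal J\ge0$, as required.
\end{proof}

\end{document}
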